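# When is a posterior probability a p-value? Single crossing, convexity, and a half-space theorem for Bayesian inequality tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the test that rejects a null hypothesis when its flat-prior posterior probability is at most α. Kaplan and Zhuo gave sufficient conditions for its rejection probability to be above or below α. We give necessary and sufficient conditions. With Gaussian noise and a null other than a half-space, the rejection probability crosses the nominal level at most once as α varies, and two convex hulls decide whether it does. It follows that the posterior probability is a valid p-value exactly when the alternative is essentially convex. We also show that every null inside a half-space, other than a half-space, has size above α in dimensions d ≤ 3, and that this fails in every dimension d ≥ 4. For non-Gaussian noise the dividing line is the recurrence of an explicit random walk.

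## 1. Setting and previous results

We observe $X=\theta+\varepsilon$ in a separable Banach space $E$. The flat-prior posterior of $\theta$ given $X=x$ is the law of $x-\varepsilon$. In infinite dimensions we take this as the definition. For a nonempty Borel null hypothesis $A\subset E$ and $\alpha\in(0,1)$, put
$$
\pi_A(x)=P(x-\varepsilon\in A),\qquad r_A(\theta,\alpha)=P\big(\pi_A(\theta+\varepsilon)\le\alpha\big),\qquad s_A(\alpha)=\sup_{\theta\in A}r_A(\theta,\alpha).
$$
These are the posterior probability of the null, the rejection probability, and the size. If $A\subset A'$, then $r_A\ge r_{A'}$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $|S|$ for the Lebesgue measure of a set $S$.

The main theorem of Kaplan and Zhuo [KZ, Theorem 1] says the following, under their regularity assumptions.

- (i) If $A$ is a half-space, then $s_A(\alpha)=\alpha$.
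- (ii) If $A$ lies in a half-space $H$ and $\bar A$ touches $\partial H$, then $s_A(\alpha)\ge\alpha$.
- (iii) If moreover $H\setminus A$ has positive measure (in a finite-dimensional projection), then $r_A>\alpha$ on $\partial H$ and $s_A(\alpha)>\alpha$.
- (iv) If $A$ lies in no half-space, examples show that the size can be above, equal to, or below $\alpha$.
- (v) If $A\supset H$ and $A\setminus H$ has positive measure (in such a projection), then $r_A<\alpha$ on $\partial H$.

Earlier, Kline [K] treated orthants, and Efron and Tibshirani [ET] gave expansions for nearly flat smooth boundaries.

The same problem later arose under the name *false confidence* [BMF]. The hypothesis $A^c$ is afflicted with false confidence if $s_A(\alpha)>\alpha$ for some $\alpha$. Martin [M1] proved a Gaussian sufficient condition of type (iii) and left the characterization of afflicted hypotheses open. He conjectured that all nonlinear hypotheses are afflicted in at least a mild sense. The review [M2] still describes the question as open. To my knowledge, these support-point conditions are the best previous results for general regions.

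## 2. New results

### 2.1 Arbitrary nulls with Gaussian noise

We work in either of two settings.

- **(G1)** $E=\mathbb R^d$, $\varepsilon$ is a nondegenerate centered Gaussian vector, and $|A|>0$, $|A^c|>0$.
- **(G2)** $E$ is infinite-dimensional, and $\varepsilon$ is centered Gaussian with full support. Each of $A$ and $A^c$ is nonempty and lies in the closure of its interior.

For $\ell\in E^*$ let $\sigma(\ell)^2=\operatorname{Var}\ell(\varepsilon)$. Let $h_A(\ell)$ be the essential supremum of $\ell$ on $A$ in (G1), and its supremum on $A$ in (G2). Define
$$
K_A=\{y:\ \ell(y)\le h_A(\ell)\text{ for all }\ell\in E^*\},\qquad D_A(\theta)=\inf_{\sigma(\ell)=1}\big(h_A(\ell)-\ell(\theta)\big).
$$
Thus $K_A$ is the essential closed convex hull of $A$. In $\mathbb R^d$, $D_A(\theta)$ is the signed Mahalanobis distance from $\theta$ to $\partial K_A$, and it is $+\infty$ if $K_A=E$. In both settings, separation of convex sets shows that $D_A(\theta)>0$ if and only if $\theta\in\operatorname{int}K_A$.

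We say that $A$ is *essentially a half-space* if it differs from some $\{\ell\le c\}$, $\ell\neq0$, by a null set in (G1), or by a subset of $\{\ell=c\}$ in (G2).

**Theorem 1 (single crossing).** *Assume (G1) or (G2), and fix $\theta\in E$. The function*
$$
\delta(\alpha)=\Phi^{-1}\big(r_A(\theta,\alpha)\big)-\Phi^{-1}(\alpha)\in[-\infty,\infty]
$$
*is continuous and nondecreasing on $(0,1)$, and*
$$
\delta(0+)=-D_A(\theta),\qquad \delta(1-)=D_{A^c}(\theta).
$$
*If $A$ is not essentially a half-space, then $\delta$ takes no finite value twice, and exactly one of the following holds.*

- *(a) $\theta\notin\operatorname{int}K_A$, and $r_A(\theta,\alpha)>\alpha$ for every $\alpha$.*
- *(b) $\theta\notin\operatorname{int}K_{A^c}$, and $r_A(\theta,\alpha)<\alpha$ for every $\alpha$.*
- *(c) $\theta$ is interior to both hulls, and $r_A(\theta,\alpha)=\alpha$ at exactly one level. Below that level $r_A(\theta,\alpha)<\alpha$, and above it $r_A(\theta,\alpha)>\alpha$.*

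In $\mathbb R^d$, the inequalities in (a) and (b) are essentially (iii) and (v). The necessity of their hypotheses, case (c), the monotonicity and the exact limits are new. The theorem also gives a converse to (i): exact calibration at one point and two levels forces a half-space.

Call $A\subset\mathbb R^d$ *thick* if $\inf_x|A\cap B(x,R)|>0$ for some radius $R$. The next theorem replaces (iv) by a classification.

**Theorem 2 (size).** *Assume (G1) or (G2). There is a critical level $\alpha^*\in[0,1]$ such that $s_A(\alpha)>\alpha$ if and only if $\alpha>\alpha^*$.*

- *(a) We have $s_A(\alpha)\le\alpha$ for every $\alpha$ if and only if $A^c\supset\operatorname{int}K_{A^c}$. For closed $A$, this says that $A^c$ is convex. In (G1), it says that $A^c$ is the union of an open convex set and a null set.*
- *(b) Assume (G1). If $A$ is thick, then $\alpha^*>0$ and $s_A(\alpha)<\alpha$ for all $\alpha<\alpha^*$. If $A$ is not thick, then $s_A(\alpha)=\alpha$ for all $\alpha\le\alpha^*$.*
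- *(c) Assume (G1). We have $s_A(\alpha)=\alpha$ for every $\alpha$ if and only if $A^c$ is the union of a null set and an open convex set containing arbitrarily large balls.*

The "if" direction of (a) follows from the comparison with half-spaces in [KZ]. The converse answers Martin's question in the Gaussian model of [M1]: the hypotheses free of false confidence are exactly the essentially convex ones.

### 2.2 Nulls inside a half-space

The abstract of [KZ] summarizes (iii) by saying that the size is above $\alpha$ when the null is a subset of a half-space. Their theorem also requires $\bar A$ to touch $\partial H$. We determine exactly how far this contact hypothesis can be weakened.

Let $d=m+1\ge2$, write $\theta=(\theta',\theta_d)\in\mathbb R^m\times\mathbb R$, and let $H=\{\theta_d\le0\}$. Let $\varepsilon$ have a positive density $p$, not necessarily symmetric. Fix $\alpha$, and define $c$ by $P(\varepsilon_d\ge c)=\alpha$. Assume that for some $\lambda,\tau>0$,
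$$
e^{-\lambda|t|}\le \frac{p(y,c+t)}{p(y,c)}\le e^{\lambda|t|}\qquad(y\in\mathbb R^m,\ |t|\le\tau).\tag{L}
$$
This holds for standard Gaussian noise, spherical Student noise, and independent logistic or Laplace coordinates.

Let $Y,Y'$ be independent with density proportional to $p(\cdot,c)$, which is integrable by (L). Let $S_n$ be the random walk on $\mathbb R^m$ with steps distributed as $Y-Y'$. Put
$$
q(u)=P\big(|u+S_n|\le1\text{ for some }n\ge0\big)>0,\qquad \operatorname{gap}(A)=\inf_{\theta\in A}\frac{|\theta_d|}{q(\theta')}.
$$
The steps have a positive density, so $q\equiv1$ when the walk is recurrent [CF].

**Theorem 3 (half-space theorem).** *Assume (L), and let $A\subset H$ be nonempty.*

- *(a) If $\operatorname{gap}(A)=0$ and $|H\setminus A|>0$, then $s_A(\alpha)>\alpha$.*
- *(b) If $\operatorname{gap}(A)>0$, there is a null hypothesis $A'$ with $A\subset A'\subset H$, $|H\setminus A'|>0$ and $s_{A'}(\alpha)=\alpha$.*
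- *(c) The walk is recurrent if and only if every $A\subset H$ with $\operatorname{dist}(A,\partial H)=0$ and $|H\setminus A|>0$ has $s_A(\alpha)>\alpha$.*

**Corollary 4.** *Let $\varepsilon$ be a nondegenerate centered Gaussian vector in $\mathbb R^d$, and let $A$ be a nonempty subset of a closed half-space $H$.*

- *(a) If $d\le3$ and $A$ is not a half-space up to a null set, then $s_A(\alpha)>\alpha$ for every $\alpha$.*
- *(b) If $d\ge4$, the same conclusion holds when $|H\setminus A|>0$ and*
$$\inf_{\theta\in A}\,(1+|\theta|)^{d-3}\operatorname{dist}(\theta,\partial H)=0.$$
- *(c) Both statements are sharp. Let $d\ge4$, $\varepsilon\sim N(0,I_d)$, $\beta\in(0,1)$ and $\lambda=1+|\Phi^{-1}(\beta)|$. Then*
$$
A=\Big\{\theta:\ \theta_d\le-\lambda^{-1}\log\big(1+(1+|\theta'|^2)^{-(d-3)/2}\big)\Big\}
$$
*has $s_A(\alpha)=\alpha$ for every $\alpha\le\beta$.*

The dimension threshold parallels the Hoffman–Meeks half-space theorem for minimal surfaces [HM]; see [CT] for a recent fractional version. The role of recurrence recalls the admissibility criteria of Brown [Br] and Eaton [E]. The proofs do not use these results.

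## 3. Proof of Theorem 1

Translating $A$, we may assume $\theta=0$. Let $\gamma$ be the law of $\varepsilon$. By symmetry, $\pi_A(x)=P(x+\varepsilon\in A)$. In both settings $0<\pi_A<1$ everywhere.

We use the following standard facts [Bo]. Let $\mathcal H\subset E$ be the Cameron–Martin space, with norm $|\cdot|$ and closed unit ball $\mathbb B$. The norm of $E$ is written $\|\cdot\|$.

1. $\mathcal H$ is dense in $E$, $\mathbb B$ is compact in $E$, and $\sigma(\ell)=\sup_{\mathbb B}\ell$.
2. Each $k\in\mathcal H$ has an associated measurable linear functional $\hat k$, with $\hat k(\varepsilon)\sim N(0,|k|^2)$. For bounded Borel $F$,
$$\mathbb E F(\varepsilon+k)=\mathbb E\big[F(\varepsilon)e^{\hat k(\varepsilon)-|k|^2/2}\big].$$
Also, $\hat u(z+k)=\hat u(z)+\langle u,k\rangle$ for $\gamma$-a.e. $z$.
3. Let $(e_j)$ be an orthonormal basis of $\mathcal H$, and $\mathcal H_n=\operatorname{span}(e_1,\dots,e_n)$. Then $\varepsilon_{(n)}=\sum_{j\le n}\hat e_j(\varepsilon)e_j$ is independent of $\varepsilon^{(n)}=\varepsilon-\varepsilon_{(n)}$, and $\|\varepsilon^{(n)}\|\to0$ a.s.
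4. (Gaussian isoperimetry, due to Borell and to Sudakov and Tsirelson.) For Borel $S$ and $a>0$,
$$\gamma(S+a\mathbb B)\ge\Phi\big(\Phi^{-1}(\gamma(S))+a\big).$$

In (G1) we choose coordinates in which $\varepsilon$ is standard. Then $\mathcal H=\mathbb R^d$ and $\hat k=\langle k,\cdot\rangle$.

### 3.1 Monotonicity and rigidity

**Lemma 5.** *Let $\rho:E\to[0,1]$ be Borel, and suppose $\pi(x)=\mathbb E\rho(x+\varepsilon)\in(0,1)$ for all $x$. Put*
$$g=\Phi^{-1}\circ\pi,\qquad \Lambda(t)=\Phi^{-1}(\gamma\{g\le t\}).$$
*Then $\Lambda(t)-t$ is nondecreasing. If it takes a finite value twice, there are $x\in E$, a unit vector $u\in\mathcal H$ and $b\in\mathbb R$ with*
$$
\rho(x+\varepsilon)=1\{\hat u(\varepsilon)>b\}\quad\text{a.s.}\tag{1}
$$

*Proof.* We start with a known gradient bound [BL], keeping track of equality. By fact 2, $k\mapsto\pi(x+k)$ is continuously differentiable on $\mathcal H$, with $\partial_u\pi(x)=\mathbb E[\rho(x+\varepsilon)\hat u(\varepsilon)]$. For $|u|=1$, the random variable
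$$
\big(1\{\hat u(\varepsilon)>-g(x)\}-\rho(x+\varepsilon)\big)\big(\hat u(\varepsilon)+g(x)\big)
$$
is nonnegative and has mean $\varphi(g(x))-\partial_u\pi(x)$. Hence the $\mathcal H$-gradient satisfies $|\nabla g(x)|\le1$, and equality at any one point implies (1).

It suffices to consider $t$ with $\Lambda(t)$ finite. Define
$$N(x)=\inf\{|k|:\ k\in\mathcal H,\ g(x+k)\le t\}.$$
Its sublevel sets are analytic, hence $\gamma$-measurable. The gradient bound gives $g\le t+N$. By isoperimetry, for $a>0$,
$$
\gamma\{g\le t+a\}\ \ge\ \gamma\{N\le a\}\ \ge\ \Phi(\Lambda(t)+a).\tag{2}
$$
This proves monotonicity.

Suppose $\Lambda(t+a_0)=\Lambda(t)+a_0$ for some $a_0>0$. By monotonicity, both inequalities in (2) are equalities for $0<a\le a_0$. Using rational $a$, we get $N=g-t$ almost everywhere on $\{t<g<t+a_0\}$. This set has positive measure, so there is a point $x$ with $0<N(x)=g(x)-t<\infty$.

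Suppose $|\nabla g(x)|<1$. By continuity there is $\eta\in(0,N(x))$ such that $|\nabla g(x+k)|\le1-\eta$ whenever $|k|\le\eta$. Every $k$ with $g(x+k)\le t$ has $|k|>\eta$. Integrating along the segment from $x$ to $x+k$ gives $g(x)-t\le|k|-\eta^2$. Taking the infimum gives $N(x)\le N(x)-\eta^2$, a contradiction. So $|\nabla g(x)|=1$, and (1) holds. ∎

Apply the lemma to $\rho=1_A$. Since $\delta(\Phi(t))=\Lambda(t)-t$, the function $\delta$ is nondecreasing. If it takes a finite value twice, then (1) holds. In (G1) this says that $A$ is essentially a half-space.

In (G2), choose an open ball $B(y,2\eta)\subset A-x$. For $k\in\mathcal H$ with $\|k\|<\eta$, fact 2 and (1) give $\hat u(z)+\langle u,k\rangle>b$ for a.e. $z\in B(y,\eta)$. This ball has positive measure, so $\langle u,k\rangle$ is bounded below uniformly over such $k$. Hence $\langle u,\cdot\rangle$ extends to some $\ell\in E^*$, and fact 3 gives $\hat u=\ell$ almost everywhere. Since nonempty open sets have positive measure,
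$$\operatorname{int}A\subset\{\ell\ge b+\ell(x)\},\qquad \operatorname{int}A^c\subset\{\ell\le b+\ell(x)\}.$$
Taking closures shows that $A$ is essentially a half-space.

### 3.2 Continuity

It suffices to show $\gamma\{\pi_A=\alpha\}=0$. On $\mathcal H_n$, the function $k\mapsto\pi_A(x+k)$ is the Gaussian convolution of the bounded function $k\mapsto P(x+k+\varepsilon^{(n)}\in A)$. It is therefore real analytic. So it either equals $\alpha$ identically or equals $\alpha$ only on a Lebesgue null set.

Conditioning on $\varepsilon^{(n)}$, we see that almost every $x\in\{\pi_A=\alpha\}$ satisfies $\pi_A\equiv\alpha$ on $x+\mathcal H_n$ for all $n$. For such an $x$, injectivity of Gaussian convolution gives $P(x+\varepsilon\in A\mid\varepsilon_{(n)})=\alpha$ a.s. for all $n$. Martingale convergence, or taking $n=d$ in (G1), gives $1_A(x+\varepsilon)=\alpha$ a.s. This is impossible, so the level set is null.

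It also follows that
$$
r_{A^c}(0,1-\alpha)=1-r_A(0,\alpha).\tag{3}
$$

### 3.3 The limit at zero in finite dimensions

The lower bound holds in both settings. If $\sigma(\ell)=1$ and $h_A(\ell)<\infty$, then $g(x)\le h_A(\ell)-\ell(x)$. Hence $\Lambda(t)\ge t-h_A(\ell)$, and so $\delta\ge-D_A(0)$.

Now assume (G1), and fix a real $b<D_A(0)$. On the unit sphere, $u\mapsto\gamma(A\cap\{\langle u,\cdot\rangle>b\})$ is positive and continuous. It therefore has a minimum $\mu>0$. For $R\ge0$ and $|u|=1$,
$$
\pi_A(Ru)=\int_Ae^{R\langle u,y\rangle-R^2/2}\,d\gamma(y)\ \ge\ \mu\,e^{b^2/2}e^{-(R-b)^2/2}.
$$
For $R>b$ we have $\Phi(b-R)\le e^{-(R-b)^2/2}/(R-b)$. Hence $g(x)>b-|x|$ outside a compact set. On that compact set $g$ is bounded below. Thus, for all sufficiently negative $t$,
$$\{g\le t\}\subset\{|x|\ge b-t\}.$$

For each $\eta>0$ and all large $y$,
$$P(|\varepsilon|\ge y)\le C_d\,y^de^{-y^2/2}\le\Phi(\eta-y).$$
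So $\Lambda(t)-t\le\eta-b$ for all sufficiently negative $t$. Letting $\eta\downarrow0$ and $b\uparrow D_A(0)$ gives $\delta(0+)=-D_A(0)$.

### 3.4 The limit at zero in infinite dimensions

Assume (G2), and fix a nonzero real $b<D_A(0)$. We show $\delta(0+)\le-b$ by reducing to §3.3. Put
$$A_\eta=\{y:\operatorname{dist}(y,A^c)>\eta\},\qquad C=\operatorname{conv}(\operatorname{int}A).$$
The set $C$ is open and convex, and $\sup_C\ell=h_A(\ell)$.

*Claim.* There is $\eta>0$ such that, for all large $n$, the open subset $U_n=A_\eta\cap\mathcal H_n$ of $\mathcal H_n$ satisfies
$$
\sup_{y\in U_n}\langle u,y\rangle\ge b\quad\text{for every unit }u\in\mathcal H_n.\tag{4}
$$

If $b>0$, then $b\mathbb B\subset C$. If $b<0$, then $|b|\mathbb B$ meets $C$. In either case, failure would give a separating functional $\ell\ne0$ with $h_A(\ell)\le b\sigma(\ell)$, contradicting $b<D_A(0)$.

For $b>0$, put $J=b\mathbb B$. For $b<0$, openness of $C$ lets us choose a point of $C\cap|b|\mathbb B$ lying in some $\mathcal H_{n_0}$, and we let $J$ consist of this point. In both cases $J$ is a compact subset of $C$, and for large $n$, (4) holds with $J\cap\mathcal H_n$ in place of $U_n$.

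By compactness, $J\subset\operatorname{conv}(A_{3\eta})$ for some $\eta>0$. Since $\bigcup_n\mathcal H_n$ is dense, the increasing open sets
$$\operatorname{conv}(A_{2\eta}\cap\mathcal H_n)+\{w:\|w\|<\eta\}$$
cover $J$. Hence they contain $J$ for all large $n$. Write $k\in J\cap\mathcal H_n$ accordingly as $\sum_i a_ik_i+w$, where the sum is a convex combination. Then $w\in\mathcal H_n$, so $k=\sum_i a_i(k_i+w)\in\operatorname{conv}U_n$. This proves the claim.

Put $a=|b|+1$. Fix $n$ so large that (4) holds and $P(\|\varepsilon^{(n)}\|\le\eta/2)\ge\Phi(a)$. Let $V(z)=P(\|z+\varepsilon^{(n)}\|\le\eta)$. By independence and the definition of $A_\eta$,
$$
\pi_A(\varepsilon)\ge\pi_{U_n}(\varepsilon_{(n)})\,V(\varepsilon^{(n)}),\tag{5}
$$
where $\pi_{U_n}$ refers to standard Gaussian noise in $\mathcal H_n$.

When $\|z\|\le\eta/2$ we have $V(z)\ge\Phi(a)>1/2$. Thus $P(V(\varepsilon^{(n)})\le1/2)\le\Phi(-a)$. Apply Lemma 5 to $\varepsilon^{(n)}$ on its support, a closed subspace on which $0<V<1$. This gives
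$$P\big(V(\varepsilon^{(n)})\le\Phi(t)\big)\le\Phi(t-a)\qquad(t\le0).$$
With $Z$ an independent standard normal variable, it follows that
$$
P\big(V(\varepsilon^{(n)})\le v\big)\le P\big(\Phi(a+Z)\le2v\big)\qquad\text{for all }v>0.
$$
Together with (5), this yields
$$r_A(0,\alpha)\le r_U(0,2\alpha)\quad(\alpha<1/2),\qquad U=U_n\times(-a,\infty)\subset\mathbb R^{n+1}.$$

The open set $U$ satisfies (G1). By (4), its support function at a unit vector $(u,v)$ is at least $b|u|+a|v|\ge b$. So $D_U(0)\ge b$. Since $\Phi^{-1}(2\alpha)-\Phi^{-1}(\alpha)\to0$ as $\alpha\downarrow0$, §3.3 gives $\delta(0+)\le-b$. Hence $\delta(0+)=-D_A(0)$ in (G2) too.

### 3.5 Conclusion

Applying this limit to $A^c$ and using (3) gives $\delta(1-)=D_{A^c}(0)$.

Suppose $A$ is not essentially a half-space, so that $\delta$ vanishes at most once. If $D_A(0)\le0$, then $\delta\ge0$, and monotonicity forces $\delta>0$ everywhere. If $D_{A^c}(0)\le0$, then likewise $\delta<0$ everywhere. Otherwise $\delta(0+)<0<\delta(1-)$, and $\delta$ has exactly one zero. ∎

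## 4. Proof of Theorem 2

If $\varepsilon$ has a density on $\mathbb R^d$, continuity of translation in $L^1$ shows that $\pi_A$ and $r_A(\cdot,\alpha)$ are continuous. In particular, $r_A(\theta,\alpha)\le s_A(\alpha)$ for all $\theta\in\bar A$.

The following lemma is the sharp form of (ii). It does not need Gaussian noise.

**Lemma 6.** *Let $\varepsilon$ have a positive density on $\mathbb R^d$, and let $A\ne\emptyset$. If $A$ is thick, then $\inf\pi_A>0$, so $s_A(\alpha)=0$ for small $\alpha$. If $A$ is not thick, then $s_A(\alpha)\ge\alpha$ for every $\alpha$.*

*Proof.* On a fixed ball, Lebesgue measure is absolutely continuous with respect to the law of $\varepsilon$. So subsets of that ball with volume bounded below have probability bounded below. This proves the first assertion.

For the second, suppose $s_A(\alpha)<\alpha$ for some $\alpha$. We show that $A$ is thick.

First, $\operatorname{dist}(\cdot,A)$ is bounded. Otherwise choose $x_n$ with $R_n=\operatorname{dist}(x_n,A)\to\infty$, and nearest points $\theta_n\in\bar A$. Along a subsequence, $(x_n-\theta_n)/R_n\to u$. If $\langle u,y\rangle>0$, then $\theta_n+y\in B(x_n,R_n)\subset A^c$ for large $n$. Hence, with $H_u=\{\langle u,\cdot\rangle\le0\}$,
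$$\limsup_n\pi_A(\theta_n+x)\le\pi_{H_u}(x)\quad\text{for every }x.$$
The variable $\pi_{H_u}(\varepsilon)$ is uniform. Fatou's lemma gives $\liminf_n r_A(\theta_n,\alpha)\ge P(\pi_{H_u}(\varepsilon)<\alpha)=\alpha$, a contradiction.

Next choose $R$ with $P(|\varepsilon|\ge R)<\min(\alpha/2,1-\alpha)$. Choose $\eta>0$ such that $|F|<\eta$ implies $P(\varepsilon\in F)<\alpha/2$. For $\theta\in A$ we have $P(\pi_A(\theta+\varepsilon)>\alpha)>1-\alpha$. So some $x\in B(\theta,R)$ has $\pi_A(x)>\alpha$, which forces $|A\cap B(x,R)|\ge\eta$. Thus $|A\cap B(\theta,2R)|\ge\eta$ for every $\theta\in A$. Since $\operatorname{dist}(\cdot,A)$ is bounded, $A$ is thick. ∎

*Proof of Theorem 2.* By Theorem 1, each set $\{\alpha:r_A(\theta,\alpha)\le\alpha\}$ is a relatively closed initial interval of $(0,1)$, possibly empty. So is the intersection of these sets over $\theta\in A$. This defines $\alpha^*$.

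(a) By Theorem 1, $r_A(\theta,\alpha)\le\alpha$ for every $\alpha$ if and only if $D_{A^c}(\theta)\le0$. This holds for all $\theta\in A$ exactly when $\operatorname{int}K_{A^c}\subset A^c$.

If $A$ is closed, then $\operatorname{int}K_{A^c}=\operatorname{conv}(A^c)$, so the condition is convexity of $A^c$.

In (G1), $A^c\setminus K_{A^c}$ is null, because countably many of the defining half-spaces determine $K_{A^c}$. The boundary of $K_{A^c}$ is null too. So the condition makes $A^c$ the union of $\operatorname{int}K_{A^c}$ and a null set. Conversely, if $A^c$ is the union of an open convex set $U$ and a null set, then $\operatorname{int}K_{A^c}=U$.

(b) By Lemma 6, it remains only to exclude $s_A(\alpha)=\alpha$ when $A$ is thick and $\alpha<\alpha^*$. Suppose $\theta_n\in A$ and $r_A(\theta_n,\alpha)\to\alpha$. Monotonicity of $\delta$ and the definition of $\alpha^*$ give $r_A(\theta_n,\beta)\to\beta$ for all $\beta\in(\alpha,\alpha^*)$.

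Along a subsequence, $1_{A-\theta_n}$ converges weak-star in $L^\infty$ to some $\rho$ with values in $[0,1]$. Then
$$\pi_A(\theta_n+x)\to\pi(x):=\mathbb E\rho(x+\varepsilon)\quad\text{for every }x.$$
Hence $P(\pi(\varepsilon)\le\beta)=\beta$ at all continuity points in $(\alpha,\alpha^*)$, and by right continuity throughout that interval. In particular $\rho$ is neither $0$ a.e. nor $1$ a.e., so $0<\pi<1$. By Lemma 5, $\rho$ is a.e. the indicator of a half-space, and so $\inf\pi=0$. But $\pi\ge\inf\pi_A>0$, a contradiction.

(c) By (a) and Lemma 6, it suffices to show that the complement of an open convex set $U$ is thick exactly when $U$ does not contain arbitrarily large balls. Thickness clearly excludes such balls. Conversely, suppose every ball of radius $R$ contains a point outside $U$. That point lies on the boundary of a half-space disjoint from $U$. So every ball of radius $R+1$ contains half of a unit ball outside $U$. ∎

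## 5. Proof of Theorem 3

### 5.1 The test as an operator on graphs

For Borel $f:\mathbb R^m\to[-\tau,0]$, let $A_f=\{\theta_d\le f(\theta')\}$. Put
$$\psi(y,t)=\int_0^tp(y,c+z)\,dz.$$
For Borel $f,g$ with values in $[-\tau,0]$, define $Tf$ and $T'g$ by
$$
\int\psi\big(y,\,Tf(v)-f(v-y)\big)\,dy=0,\qquad \int\psi\big(y,\,g(u+y)-T'g(u)\big)\,dy=0.\tag{6}
$$
Each integral is continuous and strictly monotone in the unknown. Its values at $-\tau$ and $0$ have weakly opposite signs. So $Tf$ and $T'g$ are well-defined Borel functions with values in $[-\tau,0]$. Set $M=T'T$.

By the definition of $c$,
$$
\pi_{A_f}(v,c+t)=P\big(\varepsilon_d\ge c+t-f(v-\varepsilon')\big)=\alpha-\int\psi\big(y,t-f(v-y)\big)\,dy.
$$
So the test of $A_f$ rejects at $(v,c+t)$ exactly when $t\ge Tf(v)$. Consequently,
$$
r_{A_f}\big((u,z),\alpha\big)=P\big(\varepsilon_d\ge c+Tf(u+\varepsilon')-z\big)=\alpha-\int\psi\big(y,Tf(u+y)-z\big)\,dy.
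$$
Therefore
$$
r_{A_f}\big((u,z),\alpha\big)\le\alpha\iff z\le Mf(u).\tag{7}
$$

Let $Qw(u)=\mathbb Ew(u+Y-Y')$ be the transition operator of the walk. An exponential substitution of Cole–Hopf type compares the nonlinear operator $M$ with $Q$.

**Lemma 7.** *For both choices of sign, $e^{\pm\lambda Mf}\le Q\,e^{\pm\lambda f}$.*

*Proof.* Integrating (L) gives, for $|t|\le\tau$,
$$
p(y,c)\,\frac{1-e^{-\lambda t}}{\lambda}\le\psi(y,t)\le p(y,c)\,\frac{e^{\lambda t}-1}{\lambda}.
$$
So if $|\xi|\le\tau$ and $\int\psi(y,\xi(y))\,dy=0$, then $\mathbb Ee^{\lambda\xi(Y)}\ge1$ and $\mathbb Ee^{-\lambda\xi(Y)}\ge1$. Applying this to the two equations in (6) gives
$$
e^{\pm\lambda Tf(v)}\le\mathbb Ee^{\pm\lambda f(v-Y')},\qquad e^{\pm\lambda T'g(u)}\le\mathbb Ee^{\pm\lambda g(u+Y)}.
$$
Take $g=Tf$ and combine the two inequalities. ∎

### 5.2 Part (a)

Assume $|H\setminus A|>0$ and $s_A(\alpha)\le\alpha$. We show that $\operatorname{gap}(A)>0$.

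First, $\bar A$ misses $\partial H$, by the argument of [KZ]. Indeed, $\pi_A<\pi_H$ everywhere. So the open set $\{\pi_A<\alpha\}$ contains the closed half-space $\{x_d\ge c\}$, and hence also a nonempty open set outside it. Thus $r_A>\alpha$ on $\partial H$, whereas $r_A\le\alpha$ on $\bar A$.

Define the upper semicontinuous function
$$f(u)=\max\big(-\tau,\ \sup\{t:(u,t)\in\bar A\}\big).$$
Then $-\tau\le f<0$ and $A\subset A_f$. Hence $r_{A_f}\le r_A\le\alpha$ on $\bar A$. If $f(u)>-\tau$, then $(u,f(u))\in\bar A$, and (7) gives $f(u)\le Mf(u)$. If $f(u)=-\tau$, this inequality holds because $Mf\ge-\tau$.

Put $W=1-e^{\lambda f}>0$. By Lemma 7,
$$
QW=1-Qe^{\lambda f}\le1-e^{\lambda Mf}\le W.
$$
So $W(u+S_n)$ is a nonnegative supermartingale. The function $QW$ is continuous and positive, so $W\ge w_0$ on the closed unit ball for some $w_0>0$. Stopping at the first visit to that ball gives $W\ge w_0q$ everywhere. For $\theta\in A$ we conclude that
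$$
\lambda|\theta_d|\ge-\lambda f(\theta')\ge W(\theta')\ge w_0\,q(\theta').
$$
Thus $\operatorname{gap}(A)\ge w_0/\lambda>0$. ∎

### 5.3 Parts (b) and (c)

**Lemma 8.** *Let $w$ be Borel, with $0\le w\le e^{\lambda\tau}-1$ and $Qw\le w$. Put $f=-\lambda^{-1}\log(1+w)$. Then $s_{A_f}(\alpha)=\alpha$.*

*Proof.* By Lemma 7,
$$e^{-\lambda Mf}\le Q(1+w)\le1+w=e^{-\lambda f}.$$
So $f\le Mf$, and (7) gives $s_{A_f}(\alpha)\le\alpha$. A subset of a half-space is not thick, so Lemma 6 gives the reverse inequality. ∎

The Markov property gives $Qq\le q$. Apply Lemma 8 with $w=aq$ for small $a>0$. Then $-aq/\lambda\le f<0$, so $|H\setminus A_f|>0$. If also $a\le\lambda\operatorname{gap}(A)$, then $A\subset A_f$. This proves (b).

If the walk is recurrent, then $\operatorname{gap}(A)=\operatorname{dist}(A,\partial H)$, and (a) gives one direction of (c). If it is transient, then
$$\mathbb Eq(S_n)=P(|S_j|\le1\text{ for some }j\ge n)\to0,$$
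so $\inf q=0$. The set $A_f$ just constructed then has $\operatorname{dist}(A_f,\partial H)=0$, $|H\setminus A_f|>0$, and size exactly $\alpha$. This proves (c). ∎

## 6. Proof of Corollary 4

For $d=1$, the closure of $A$ touches the boundary of the smallest closed half-line containing it. The contact argument at the start of §5.2 then applies.

For $d\ge2$, an affine change of coordinates makes $\varepsilon$ standard and $H=\{\theta_d\le0\}$. Then
$$p(y,c+t)/p(y,c)=e^{-ct-t^2/2},$$
so (L) holds with $\tau=1$ and $\lambda=1+|c|$. The steps of the walk are $N(0,2I_m)$.

(a) Shrink $H$ so that $\operatorname{dist}(A,\partial H)=0$. The Gaussian walk is recurrent for $m\le2$, so Theorem 3(c) applies.

(b) For $m\ge3$, put $G(u)=\sum_{n\ge0}P(|u+S_n|\le1)$. The $n$th term is $O(n^{-m/2})$ uniformly in $u$, so $G$ is bounded. For $n\ge(1+|u|)^2$, that term is at least a positive constant times $n^{-m/2}$. The strong Markov property therefore gives
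$$
q(u)\ge\frac{G(u)}{\sup G}\ge c_m(1+|u|)^{2-m}
$$
for some $c_m>0$. Since $m-2=d-3$, the hypothesis implies $\operatorname{gap}(A)=0$. Apply Theorem 3(a).

(c) The function $w(u)=(1+|u|^2)^{-(m-2)/2}$ satisfies $0<w\le1\le e^\lambda-1$ and
$$\Delta w=-m(m-2)(1+|u|^2)^{-(m+2)/2}\le0.$$
The step distribution is radial, so the mean value inequality gives $Qw\le w$. Lemma 8 at level $\beta$ gives $s_A(\beta)=\beta$, so $\alpha^*\ge\beta$. Since $A$ is not thick, Theorem 2(b) gives $s_A(\alpha)=\alpha$ for all $\alpha\le\beta$. ∎

This example satisfies the hypothesis of (b) with any exponent smaller than $d-3$. So the exponent cannot be lowered.

## 7. Two further consequences

**Heavy tails change the threshold.** For spherical Student noise with $\nu>0$ degrees of freedom, $Y$ has a radial density comparable to $(1+|y|)^{-m-\nu-1}$. Let $\chi\ge0$ be the characteristic function of $Y-Y'$. As $\xi\to0$,
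$$
1-\chi(\xi)\asymp\begin{cases}|\xi|^2,&\nu>1,\\ |\xi|^2\log(1/|\xi|),&\nu=1,\\ |\xi|^{1+\nu},&\nu<1.\end{cases}
$$
By the Chung–Fuchs criterion [CF], the walk is recurrent exactly when $\int_{|\xi|<1}d\xi/(1-\chi(\xi))=\infty$. So the conclusion of Corollary 4(a) holds for every $\nu$ when $d=2$, exactly for $\nu\ge1$ when $d=3$, and for no $\nu$ when $d\ge4$.

**Projections.** If $L:E\to\mathbb R^d$ is continuous and linear, then $\pi_A(x)\le\pi_{LA}(Lx)$, where the right side uses the noise $L\varepsilon$. Hence $s_A\ge s_{LA}$. The set $LA$ is Lebesgue measurable, which is all that §5.2 needs. So the over-rejection conclusions of Theorem 3 and Corollary 4 transfer to Banach spaces through finite-dimensional projections, as in (iii), without the contact hypothesis.
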